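\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left[#1\right]_{S^3}}

\begin{document}

\title{Strict Positivity of the Anomalous Mass Dimension\\ in Minimal Walking Technicolor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the SU(2) gauge theory with two adjoint Dirac fermions, assuming that it flows to a unitary conformal fixed point with no accidental flavour symmetry. We prove that if the fixed point is interacting then the anomalous mass dimension is strictly positive, $\gamma>0$. This strengthens the bound $\gamma\geq0$ implied by the standard QCD inequalities, and excludes the vanishing value favoured by Monte Carlo renormalisation group matching. More precisely, we show that $\gamma=0$ forces a flavoured conserved current of every spin, with the operator product coefficients of free fermions. The argument is non--perturbative, does not require the location of the fixed point, and extends to other vector--like theories. It does not give a numerical value for $\gamma$.
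\end{abstract}

\section{Introduction}

Walking technicolor relies on a gauge theory whose fermion bilinear has a scaling dimension $\Delta=3-\gamma$ well below its free value. A much studied candidate is Minimal Walking Technicolor (MWT), with gauge group SU(2) and two adjoint Dirac flavours~\cite{ST}, which is now generally believed to have an infrared fixed point (IRFP). Catterall, Del Debbio, Giedt and Keegan~\cite{CDGK} applied Monte Carlo renormalisation group (MCRG) matching to it and obtained $\gamma=-0.03(13)$. Their uncertainty in the matching gauge coupling widens this to $-0.6\lesssim\gamma\lesssim0.6$. Other lattice methods favour a positive value, although they do not agree on it. Examples are $0.05<\gamma<0.56$~\cite{Bursa}, $\gamma=0.371(20)$~\cite{Patella}, $\gamma\simeq0.2$~\cite{Rantaharju} and, more recently, $\gamma=0.291(9)$~\cite{Athenodorou}.

Much less is known exactly. Unitarity gives $\gamma\leq2$~\cite{Mack}, and the conformal bootstrap lowers this for many--flavour QCD under assumptions on the relevant operators~\cite{IMS,Nakayama}. In the other direction, Weingarten's inequality~\cite{Weingarten} bounds the vector correlator by the pseudoscalar one. Since a conserved current has dimension 3, this gives $\gamma\geq0$, as does the eigenvalue inequality of Vafa and Witten~\cite{VW}. To our knowledge no stronger lower bound has been proved. It leaves open an interacting fixed point with $\gamma=0$, which is what the central value of Ref.~\cite{CDGK} suggests.

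For a scalar of dimension 1, it is classical that a vanishing anomalous dimension implies a free field~\cite{Pohlmeyer}. No such general theorem can hold at dimension 3. Interacting $\mathcal N=2$ superconformal gauge theories have flavoured mass operators of dimension exactly 3, in the same multiplet as their flavour currents.

Here we show that such a theorem does hold in MWT, because its lattice measure is positive. We use this positivity to define an inner product on operator insertions, in which $\gamma$ is the rate at which insertions at different scales decorrelate. If $\gamma=0$, then averaged insertions at very short and very long distances become the same vector. This yields a differential equation for a four--point function, which can only be satisfied if there are conserved currents of all spins.

\section{Flavour Reflection Method}
\label{sec:method}

We write the two adjoint Wilson fermions as four Majorana fields, with action
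\begin{equation}
S_F=\tfrac12\sum_{i=1}^4\chi_i^TM\chi_i,\qquad M=CD=BH,\qquad B=C\gamma_5,\qquad H=\gamma_5D .
\end{equation}
Here $D$ is the Wilson--Dirac operator, $H$ is hermitian and $M$ is antisymmetric. In a chiral basis $B$ is real, antisymmetric and orthogonal. The action has an exact O(4) flavour symmetry, whose currents we call $V^{ik}_\mu=-V_\mu^{ki}$. The flavoured pseudoscalar densities are
\begin{equation}
P_{ij}=P_{ji}=i\chi_i^TB\chi_j,\qquad i\neq j .
\end{equation}
By the PCAC relation their dimension at an IRFP is $\Delta=3-\gamma$.

\subsection{Assumptions and Statement}

We make three assumptions, which are discussed in Sec.~\ref{sec:scope}.

\begin{itemize}
\item[(A1)] \emph{There is a conformal IRFP.} After a common rescaling, the correlators of the $P_{ij}$ converge to those of real, unit--normalised scalar primaries in a unitary, O(4)--invariant conformal field theory (CFT) with discrete spectrum. Convergence and conformal covariance also hold for smeared correlators in which the support of a $P_{12}$ overlaps that of a $P_{34}$.
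\item[(A2)] \emph{There is no accidental flavour symmetry.} The $V^{ik}$ are conserved currents of the CFT and generate O(4). For distinct $i,j,k$, the only conserved spin--one current in the operator product expansion (OPE) of $P_{ij}$ with $P_{jk}$ is $V^{ik}$.
\item[(A3)] \emph{The IRFP is interacting.} For at least one $\ell\geq2$ there is no flavour non--singlet conserved current of spin $\ell$.
\end{itemize}

\noindent\textbf{Theorem.} \emph{Assume (A1) and (A2). Then $\gamma\geq0$. If $\gamma=0$, the OPE of $P_{13}$ with $P_{12}$ contains a flavour non--singlet conserved current of every spin $\ell\geq1$, with the free--fermion coefficients of Eq.~\eqref{eq:al}. Hence (A1)--(A3) imply}
\begin{equation}
\gamma>0 .
\end{equation}

The proof has four steps.
\begin{enumerate}
\item Construct a positive inner product by exchanging flavours $(1,2)$ with $(3,4)$ (Sec.~\ref{sec:pos}).
\item Apply it to insertions at widely separated scales, to obtain $\gamma\geq0$ and an exact identity at $\gamma=0$ (Sec.~\ref{sec:gamma}).
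\item Deduce from this identity that a four--point function is harmonic (Sec.~\ref{sec:harm}).
\item Read off the conserved currents from its conformal block expansion (Sec.~\ref{sec:blocks}).
\end{enumerate}

\subsection{Positivity}
\label{sec:pos}

Applying the Schwarz inequality between two groups of flavours is an idea familiar from Witten's mass inequalities~\cite{Witten} and from Lieb's spin reflection positivity~\cite{Lieb}. We need the following version.

For an even polynomial $X$ in $\chi_1,\chi_2$, let $I[X]$ be its Grassmann integral over these two flavours, with their part of $e^{-S_F}$, in a fixed gauge field. Let $\Theta$ be the antilinear, order--preserving map defined by $\Theta\chi_1=B\chi_3$ and $\Theta\chi_2=B\chi_4$.

Antisymmetry of $M$ gives $H^*=H^T=BHB^T$, and so $M^*=BMB^T$. The substitution $\chi\to B\chi$, which has unit Jacobian, then shows that $I[X]^*$ is the integral of $\Theta X$ over flavours 3 and 4. Therefore
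\begin{equation}
\label{eq:L2}
\langle\,\Theta(X)\,X'\,\rangle=\frac1Z\int dU\,e^{-S_G[U]}\;I[X]^*\,I[X'] ,
\end{equation}
where $S_G$ is the gauge action and $Z=\int dU e^{-S_G}|I[1]|^2>0$. This is a positive semi--definite inner product at any bare coupling, mass and volume.

Let $\mathcal F$ be the real span of the expressions $P(f)$ and $P(f_1)P(f_2)P(f_3)$, where $P(f)=\int d^4z\,f(z)P(z)$. The test functions are real, smooth and compactly supported away from the origin, and those in one product have disjoint supports. For $F\in\mathcal F$ we write $F_{ij}$ for the result of substituting $P_{ij}$ for $P$. Since $\Theta P_{12}=-P_{34}$ and $F$ is odd, we have $\Theta F_{12}=-F_{34}$.

In Eq.~\eqref{eq:L2} take $X=\chi_{2\alpha}(0)\chi_{1\beta}(y)F_{12}$, and $X'$ the same with $F'$ in place of $F$. Summing over the spin--colour indices gives
\begin{equation}
\sum_{\alpha,\beta}(B\chi_4)_\alpha(0)\,(B\chi_3)_\beta(y)\,\chi_{2\alpha}(0)\,\chi_{1\beta}(y)=P_{24}(0)P_{13}(y).
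\end{equation}
Thus $-\langle P_{24}(0)P_{13}(y)F_{34}F'_{12}\rangle$ is positive semi--definite. This property survives the limit in (A1), and then the limit $y\to\infty$ with a factor $|y|^{2\Delta}$. We use the notation of radial quantisation, in which kets and bras are operators at $0$ and $\infty$. Then
\begin{equation}
\label{eq:form}
(F,F')\equiv-\langle P_{13}|\,F_{34}\,F'_{12}\,|P_{24}\rangle
\end{equation}
satisfies
\begin{equation}
\label{eq:CS}
\|F\|^2\equiv(F,F)\geq0,\qquad |(F,F')|\leq\|F\|\,\|F'\| .
\end{equation}
The bra and the ket in Eq.~\eqref{eq:form} have the same dimension, so the form is invariant under the dilatation $P(z)\to s^\Delta P(sz)$ of both arguments.

\subsection{Operator Products}

We use three standard facts about unitary CFTs in four dimensions~\cite{Mack,PRER,PRV}.
\begin{itemize}
\item The OPE converges absolutely when a sphere separates the two operators from all the others. The OPE of two scalars contains only symmetric traceless primaries and their descendants.
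\item A scalar primary other than the identity has dimension at least 1, and a primary of spin $(j,0)$ or $(0,j)$ at least $j+1$. A primary of spin $(j,j')$ with $jj'\neq0$ has dimension at least $j+j'+2$. A symmetric traceless primary of spin $\ell\geq1$ is conserved if and only if its dimension is $\ell+2$.
\item A conserved spin--one current couples two scalar primaries only if their dimensions are equal. The coupling is then proportional to the matrix element of the charge.
\end{itemize}

Let $\omega$ be a unit vector, and let $\av{\,\cdot\,}$ be the normalised average over $\omega$. For distinct $i,j,k$ the state $P_{ij}(r\omega)|P_{jk}\rangle$ is a sum of states of dimension $E$, each multiplied by $r^{E-2\Delta}$. By (A2), the conserved spin--one primary enters as
\begin{equation}
\label{eq:K}
P_{ij}(r\omega)|P_{jk}\rangle\ \supset\ r^{3-2\Delta}\,\omega_\mu|K^{ik}_\mu\rangle,\qquad K^{ik}=c\,V^{ik}=-K^{ki}.
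\end{equation}
By O(4) symmetry $c$ does not depend on the flavours. It is non--zero, because the charge of $V^{ik}$ rotates $P_{jk}$ into $P_{ij}$. We write $\langle K^{ik}_\mu|K^{ik}_\nu\rangle=\lambda^2\delta_{\mu\nu}$, so that $\lambda^2>0$.

The unitarity bounds leave only one other source of vector states with $E\leq3$. A scalar primary $\phi$ of dimension at most 2 may occur, through the combination $\phi+\frac12r\omega_\mu\partial_\mu\phi+\dots$. We do not assume that such scalars are absent, but show that they drop out.

\section{Free Fermion Results}
\label{sec:free}

Free massless fermions provide a check of the signs and show what to expect at $\gamma=0$. The correlator in Eq.~\eqref{eq:form} with one insertion on each side is a single fermion loop,
\begin{equation}
\label{eq:freeform}
\big(P(z),P(z')\big)=\lambda^2\,\frac{z\cdot z'}{|z|^4|z'|^4},
\end{equation}
with $\lambda^2=1/12$ for three colours. This kernel is positive semi--definite. It also shows that, in this inner product, $r^3P(r\omega)$ is the same vector for every $r$.

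The other correlator that we need is
\begin{equation}
\label{eq:G}
G(x)=\langle P_{13}|\,P_{12}(z)P_{12}(z')\,P_{13}(x)\,|0\rangle .
\end{equation}
For free fermions its three contractions give, with $d=z'-z$,
\begin{equation}
\label{eq:freeG}
G(x)=\frac1{|d|^6}-\frac{\lambda^2}{|d|^4}\left[\frac{(x-z)\cdot d}{|x-z|^4}-\frac{(x-z')\cdot d}{|x-z'|^4}\right].
\end{equation}
This is harmonic in $x$ away from $z$ and $z'$. We will show that $G$ is harmonic whenever $\gamma=0$.

\section{Anomalous Dimension Results}
\label{sec:gamma}

\subsection{Insertions at Separated Scales}

Choose a smooth function $f\geq0$, compactly supported in $(0,\infty)$, with $f(1/r)=f(r)$. Its Mellin transform $\hat f(t)=\int_0^\infty dr\,r^{t-1}f(r)$ is positive and even, and we normalise it by $\hat f(\gamma)=1$. Fix a direction $\mu$, and for integer $n$ define two elements of $\mathcal F$,
\begin{equation}
\begin{split}
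v_n&=\int_0^\infty\frac{dr}r\,f(2^{-n}r)\,r^\Delta\av{P(r\omega)},\\
w_n&=\int_0^\infty\frac{dr}r\,f(2^{-n}r)\,r^\Delta\av{4\omega_\mu P(r\omega)} .
\end{split}
\end{equation}
Increasing $n$ by one is a dilatation by a factor 2, and inversion sends $n\to-n$. In particular $\|v_n\|$ and $\|w_n\|$ do not depend on $n$. By Eq.~\eqref{eq:CS}, the sequences $(v_n,F)$ and $(w_n,F)$ are therefore \emph{bounded} for each $F\in\mathcal F$.

For large positive $n$ the OPE of $P_{34}$ with $P_{24}$ gives the absolutely convergent series
\begin{equation}
\label{eq:series}
(w_{-n},F)=-\sum_E2^{-n(E-\Delta)}\,\hat f(E-\Delta)\,\langle P_{13}|F_{12}|O^E_\mu\rangle ,
\end{equation}
where $O^E_\mu$ is the vector state of dimension $E$ in this OPE. The same formula holds for $(v_{-n},F)$ with the scalar states. Only finitely many $E$ lie below $\Delta$, and these terms grow at distinct rates. Boundedness forces each of them to vanish. This has three consequences.

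First, let $\phi$ be the scalar state in this OPE with some dimension $E\leq2$, $E<\Delta$. The series for $v_{-n}$ gives $\langle P_{13}|F_{12}|\phi\rangle=0$ for every $F$. A correlator with a primary at infinity is translation invariant, so also $\langle P_{13}|F_{12}|\partial_\mu\phi\rangle=0$. Such scalars therefore do not contribute to Eq.~\eqref{eq:series}.

Second, the current $K^{32}$ contributes $q^n\,b_-(F)$ to Eq.~\eqref{eq:series}, where
\begin{equation}
q=2^{-\gamma},\qquad b_-(F)=-\langle P_{13}|F_{12}|K^{32}_\mu\rangle .
\end{equation}
For $F=w_0$, the adjoint of Eq.~\eqref{eq:K} gives $b_-(w_0)=-\langle K^{23}_\mu|K^{32}_\mu\rangle=\lambda^2$, with no sum on $\mu$. If $\gamma$ were negative this would be a non--zero growing term. The only other vector state with $E=3$ is the derivative of a scalar of dimension 2, which we have just removed, so nothing could cancel it. We thus recover the known bound $\gamma\geq0$.

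Third, now that $\Delta\leq3$, every vector state with $E\leq\Delta$ other than $K^{32}$ is the derivative of a scalar of the kind removed above. All the remaining terms have $E>\Delta$, and their sum decays exponentially in $n$.

The limit of large radii is obtained by an inversion together with the relabelling $1\leftrightarrow2$, $3\leftrightarrow4$. The OPE is now that of $P_{34}$ with $P_{13}$, and the current contributes $q^nb_+(F)$, where
\begin{equation}
b_+(F)=-\langle K^{41}_\mu|F_{12}|P_{24}\rangle=-\langle K^{31}_\mu|F_{12}|P_{23}\rangle .
\end{equation}
The last step uses the symmetry $3\leftrightarrow4$. Again $b_+(w_0)=-\langle K^{31}_\mu|K^{13}_\mu\rangle=\lambda^2$. In summary,
\begin{align}
(w_{\pm n},F)&=q^n\,b_\pm(F)+\epsilon_{\pm n}\quad(n\geq1), & \mathcal E_F&\equiv\sum_{n\neq0}|\epsilon_n|<\infty, \label{eq:b}\\
(w_n,w_m)&=\lambda^2q^{|n-m|}+\rho_{n-m}, & R&\equiv\sum_{n}|\rho_n|<\infty . \label{eq:k}
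\end{align}
Eq.~\eqref{eq:k} follows from the case $F=w_0$ by dilatation invariance. Its finitely many terms with overlapping supports are finite by (A1).

\subsection{Exchange Identity}

We now compare short and long distances by averaging over $N$ scales, as in the proof of the mean ergodic theorem. Set
\begin{equation}
u_N=\frac1N\sum_{n=1}^N(w_n-w_{-n}).
\end{equation}
The squares of the coefficients in $u_N$ sum to $2/N$, so the terms $\rho_{n-m}$ contribute at most $2R/N$ to $\|u_N\|^2$. For $1\leq n,m\leq N$ we have $q^{|n-m|}-q^{n+m}\leq1-q^{2N}\leq2N\gamma\ln2$. Hence
\begin{equation}
\|u_N\|^2\leq\frac{2\lambda^2}{N^2}\sum_{n,m=1}^N\left(q^{|n-m|}-q^{n+m}\right)+\frac{2R}N\leq3\lambda^2\gamma N+\frac{2R}N .
\end{equation}
On the other hand, Eq.~\eqref{eq:b} gives $|(u_N,F)|\geq q^N|b_+-b_-|-\mathcal E_F/N$. Combining these with Eq.~\eqref{eq:CS}, we find for every $N\geq1$ and every $F\in\mathcal F$
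\begin{equation}
\label{eq:main}
2^{-N\gamma}\,|b_+(F)-b_-(F)|\ \leq\ \|F\|\sqrt{3\lambda^2\gamma N+\frac{2R}N}+\frac{\mathcal E_F}N .
\end{equation}

If $\gamma=0$ we may let $N\to\infty$, which gives $b_+(F)=b_-(F)$. Explicitly,
\begin{equation}
\label{eq:exchange}
\langle P_{13}|\,F_{12}\,|K^{32}_\mu\rangle=\langle K^{31}_\mu|\,F_{12}\,|P_{23}\rangle .
\end{equation}
The current and the pseudoscalar density can therefore be exchanged between the origin and infinity. Both sides are smooth at separated points, so Eq.~\eqref{eq:exchange} also holds for an unsmeared product of three $P_{12}$.

\section{Conserved Current Results}

Throughout this section $\gamma=0$, so that $P$ and $K$ both have dimension 3.

\subsection{Harmonic Four--point Function}
\label{sec:harm}

In Eq.~\eqref{eq:exchange} take $F_{12}=Q\,P_{12}(r\omega)$, where $Q=P_{12}(z)P_{12}(z')$ and $r<|z|,|z'|$. Each side is a convergent series in the powers $r^{E-6}$, and we may equate coefficients.

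On the left we meet the OPE $P_{12}(r\omega)|K^{32}_\mu\rangle$. Its scalar primaries all have dimension 3, because $K$ is conserved. By the unitarity bounds, the only other bosonic primaries of dimension at most 2 are two--forms of dimension exactly 2, whose first derivatives are tensors of odd rank. It follows that in this OPE
\begin{itemize}
\item[(i)] there is no vector state of dimension 2;
\item[(ii)] every rank--two tensor state of dimension 3 is primary.
\end{itemize}

On the right we meet the OPE $P_{12}(r\omega)|P_{23}\rangle$. Let $\phi$ be its scalar state of dimension 2, which may be zero. Average Eq.~\eqref{eq:exchange} over $\omega$ and take the coefficient of $r^{-4}$. By (i) this gives $\langle K^{31}_\mu|Q|\phi\rangle=0$ for all $z,z'$. Translation invariance then gives $\langle K^{31}_\mu|Q|\partial_\nu\phi\rangle=0$.

Next average with the weight $4\omega_\nu$ and take the coefficient of $r^{-3}$. Only the current survives on the right, so
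\begin{equation}
\label{eq:XK}
\langle P_{13}|Q|X_{\mu\nu}\rangle=\langle K^{31}_\mu|Q|K^{13}_\nu\rangle,\qquad
|X_{\mu\nu}\rangle=4r^3\,\Pi\av{\omega_\nu P_{12}(r\omega)}|K^{32}_\mu\rangle .
\end{equation}
Here $\Pi$ projects onto the primary states of dimension 3, and we have used (ii).

The symmetric traceless part of $X_{\mu\nu}$ vanishes, since a primary of spin two has dimension at least 4. To find the trace, translate both operators by $-r\omega$. A translation only adds descendants, which $\Pi$ removes. Hence
\begin{equation}
\sum_\mu|X_{\mu\mu}\rangle=-4r^3\,\Pi\av{\omega\cdot K^{32}(r\omega)}|P_{12}\rangle .
\end{equation}
This is a non--zero multiple of the flux of $V^{32}$ through a sphere surrounding $P_{12}$. By the Ward identity it is a non--zero multiple of $|P_{13}\rangle$. Therefore
\begin{equation}
X_{\mu\nu}=c'\delta_{\mu\nu}P_{13}+A_{\mu\nu},\qquad c'\neq0,\qquad A_{\mu\nu}=-A_{\nu\mu}.
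\end{equation}

Both bras in Eq.~\eqref{eq:XK} are primary, so we can move the origin to any point $x\neq z,z'$. With $G$ as in Eq.~\eqref{eq:G},
\begin{equation}
c'\delta_{\mu\nu}\,G(x)+\langle P_{13}|Q\,A_{\mu\nu}(x)|0\rangle=\langle K^{31}_\mu|Q\,K^{13}_\nu(x)|0\rangle .
\end{equation}
Apply $\partial^2/\partial x_\mu\partial x_\nu$ and sum over $\mu,\nu$. The term with $A_{\mu\nu}$ vanishes by antisymmetry, and the right hand side by current conservation. We conclude that
\begin{equation}
\label{eq:harm}
\Box_x\,G(x)=0\qquad(x\neq z,z').
\end{equation}

\subsection{Higher Spins}
\label{sec:blocks}

Set $z=0$, $|z'|=1$, $x=r\omega$, $\cos\theta=\omega\cdot z'$ and $\xi=re^{i\theta}$. For $r<1$, the OPE of $P_{13}(x)$ with $P_{12}(0)$ expands $G$ in conformal blocks~\cite{DO},
\begin{equation}
\begin{gathered}
G=r^{-6}\sum_{\delta,\ell}a_{\delta,\ell}\,g_{\delta,\ell},\qquad
g_{\delta,\ell}=\frac{\xi\bar\xi}{\xi-\bar\xi}\Big[k_{\delta+\ell}(\xi)\,k_{\delta-\ell-2}(\bar\xi)-(\xi\leftrightarrow\bar\xi)\Big],\\
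k_{2h}(\xi)=\xi^h\,{}_2F_1(h,h;2h;\xi),
\end{gathered}
\end{equation}
where $\delta$ and $\ell$ are the dimension and spin of the exchanged primary.

Let $U_j=\sin((j+1)\theta)/\sin\theta$, which is a spherical harmonic of degree $j$ on $S^3$. The block $g_{\delta,\ell}$ begins with $r^\delta U_\ell$, and is a sum of terms $r^EU_j$ with $E\geq\delta$ and $E-j\geq\delta-\ell$~\cite{HR}. The Laplacian acts on such a term in $G$ as
\begin{equation}
\Box\left(r^{E-6}U_j\right)=(E-j-6)(E+j-4)\,r^{E-8}U_j .
\end{equation}
By Eq.~\eqref{eq:harm}, the total coefficient of $r^EU_j$ in $r^6G$ must vanish unless
\begin{equation}
\label{eq:allowed}
E=j+6\qquad\text{or}\qquad E=4-j .
\end{equation}

A scalar block with $\delta\leq2$ would be the only source of the term $r^\delta U_0$, which is not allowed. So there are no such blocks. All other blocks have $\delta-\ell\geq2$, with equality only for conserved currents. The terms with $E-j=2$ therefore come only from conserved currents. Writing $a_\ell=a_{\ell+2,\ell}$ and using $k_0=1$, the sum of these blocks is
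\begin{equation}
\xi\bar\xi\;\frac{W(\xi)-W(\bar\xi)}{\xi-\bar\xi},\qquad W(\xi)=\sum_{\ell\geq1}a_\ell\,k_{2\ell+2}(\xi).
\end{equation}
A power $\xi^{j+1}$ in $W$ produces exactly $r^{j+2}U_j$, which satisfies Eq.~\eqref{eq:allowed} only for $j=1$. Hence
\begin{equation}
\label{eq:tower}
\sum_{\ell\geq1}a_\ell\,k_{2\ell+2}(\xi)=a_1\,\xi^2 .
\end{equation}
By Eq.~\eqref{eq:K} the spin--one current contributes $-\lambda^2r^{-3}\cos\theta$ to $G$. Since $U_1=2\cos\theta$, this gives $a_1=-\lambda^2/2\neq0$.

Now $k_4=\xi^2+\xi^3+\frac9{10}\xi^4+\dots$ and $k_6=\xi^3+\frac32\xi^4+\dots$, so Eq.~\eqref{eq:tower} requires $a_2=-a_1$ and $a_3=\frac35a_1$. For general $\ell$ we use the orthogonality relation ${\rm Res}_{\xi=0}\,\xi^{-2}k_{2\ell'+2}(\xi)k_{-2\ell}(\xi)=\delta_{\ell\ell'}$~\cite{HPPS}. It shows that $a_\ell/a_1$ is the coefficient of $\xi^{\ell-1}$ in the polynomial ${}_2F_1(-\ell,-\ell;-2\ell;\xi)$. Thus
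\begin{equation}
\label{eq:al}
a_\ell=(-1)^\ell\,\lambda^2\,\frac{\ell(\ell+1)}{2}\,\frac{(\ell!)^2}{(2\ell)!},\qquad\ell\geq1 .
\end{equation}
These are also the coefficients of the free correlator in Eq.~\eqref{eq:freeG}, to which the same argument applies. The sign $(-1)^\ell$ is the one that unitarity requires for this ordering of the operators, which is a check since we did not impose it.

None of the $a_\ell$ vanishes, so there is a conserved current of every spin. Each appears in the product of $P_{13}$ and $P_{12}$, and so is odd under $\chi_2\to-\chi_2$ and is not a flavour singlet. This completes the proof of the Theorem. \hfill$\blacksquare$

\section{Scope of the Assumptions}
\label{sec:scope}

\subsection{Scaling Limit}

We have assumed, and not proved, that MWT has a conformal IRFP. Without a fixed point $\gamma$ is not a scheme--independent number. We have not assumed anything about the position of the fixed point, the rate at which it is approached, or the number of relevant operators. Eq.~\eqref{eq:L2} is exact on every lattice, so the continuum limit may be taken before the infrared limit or not at all. In particular the uncertainty in the matching coupling, which dominates the error in Ref.~\cite{CDGK}, plays no part.

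The last clause of (A1) says that the product $P_{12}P_{34}$ needs no extra subtraction at coincident points. It is used to make the norms in Eq.~\eqref{eq:CS} finite and scale invariant. This product carries all four flavours, so it cannot mix with the identity, a gluonic operator or a fermion bilinear. At $\gamma=0$ a subtraction would require an operator with these quantum numbers and dimension at most $2\Delta-4=2$. The lowest such operators have canonical dimension 6.

\subsection{Symmetries of the Fixed Point}

Assumption (A2) holds if the conserved spin--one currents of the IRFP are those of the expected SU(4) chiral symmetry. A conserved current appears in the OPE only if its charge connects $P_{jk}$ to $P_{ij}$. The axial charges turn pseudoscalar densities into scalar ones, and of the O(4) charges only that of $V^{ik}$ connects the two.

Assumption (A3) cannot be dropped, since free fermions satisfy (A1) and (A2) with $\gamma=0$. It is a weak form of the statement that the IRFP is interacting. It holds, for example, if the stress tensor is the only conserved current of spin two. Conserved currents of spin greater than two are the standard signature of free fields~\cite{MZ,AD}.

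\section{Conclusion}

At an interacting conformal fixed point of MWT, in the sense of (A1)--(A3), the anomalous mass dimension is strictly positive. The bound $\gamma\geq0$ from the QCD inequalities can be saturated only if the theory has the full tower of flavoured conserved currents of free fermions.

Of the MCRG range $-0.6\lesssim\gamma\lesssim0.6$, only $0<\gamma\lesssim0.6$ remains, where the upper end is still the numerical estimate of Ref.~\cite{CDGK}. The true value lies above the central value $-0.03$, as the authors of that work anticipated if the coupling flows backwards. Nothing in the proof depends on the gauge group, and App.~\ref{app:other} extends it to other theories, including SU(3) with twelve fundamental flavours.

The result is an improvement on the exact bounds and not on the precision of lattice measurements such as Ref.~\cite{Athenodorou}. Eq.~\eqref{eq:main} holds for all $\gamma\geq0$, and with $N\sim\gamma^{-1/2}$ it bounds the violation of the exchange identity by a multiple of $\gamma^{1/4}$ for small $\gamma$. A numerical lower bound on $\gamma$ would need control of the constants in that inequality, which we do not have.

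\appendix

\section{Other Gauge Theories}
\label{app:other}

The gauge theory entered the proof only through Eq.~\eqref{eq:CS} and the O(4) symmetry. For any compact gauge group and $N_f\geq2$ Dirac fermions in a real representation, Sec.~\ref{sec:pos} applies unchanged. Each further flavour multiplies the measure by $\det D$, which is non--negative because $H^*=BHB^T$ and $B^2=-1$ make every eigenvalue of $H$ evenly degenerate.

For a complex representation take an even number $N_f\geq4$ of Dirac flavours, so that the spectators contribute $(\det D)^{N_f-4}\geq0$. Let O(4) act by real rotations of the first four flavours, and define
\begin{equation}
\begin{gathered}
P_{ij}=i\left(\bar\psi_i\gamma_5\psi_j+\bar\psi_j\gamma_5\psi_i\right),\\
\Theta\psi_i=\gamma_5\bar\psi_{i+2}^T,\qquad\Theta\bar\psi_i=-\psi^T_{i+2}\gamma_5\qquad(i=1,2).
\end{gathered}
\end{equation}
Since $\gamma_5D^\dagger\gamma_5=D$, the map $\Theta$ takes the action of flavours 1 and 2 to that of flavours 3 and 4. Hence Eq.~\eqref{eq:L2} holds, and again $\Theta P_{12}=-P_{34}$.

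Add the two inner products obtained from $X=\psi_{2\alpha}(0)\bar\psi_{1\beta}(y)F_{12}$ and from $X=\bar\psi_{2\alpha}(0)\psi_{1\beta}(y)F_{12}$. After summing over $\alpha,\beta$, the fields at $0$ and $y$ combine to give
\begin{equation}
-(\bar\psi_4\gamma_5\psi_2)(0)\,(\bar\psi_1\gamma_5\psi_3)(y)-(\bar\psi_2\gamma_5\psi_4)(0)\,(\bar\psi_3\gamma_5\psi_1)(y).
\end{equation}
This differs from $P_{24}(0)P_{13}(y)$ only by terms that change the total fermion number of flavours 1 and 2, and these do not contribute to the correlator. So Eqs.~\eqref{eq:form} and \eqref{eq:CS} hold, and the Theorem follows under the same assumptions.

\end{document}
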